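# A short proof of the classification of abstract Young representations of the symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adin, Brenti and Roichman showed that the minimal abstract Young cells of $S_n$ are the sets of standard tableaux of skew shapes, and that the corresponding representations are the skew Specht modules. We prove this directly from the defining axiom, without a deformation argument, Hecke algebras, or prior knowledge of Young's forms. The proof allows diagonal coefficients to vanish. We also reprove their theorem that boundary values determine the representation of a simply laced group, and show that it needs a nonvanishing hypothesis in general.

## 1. Introduction

Let $F$ be a field of characteristic zero, and let $(W,S)$ be a simply laced Coxeter system with $S$ finite. Let $K\subseteq W$ be finite and nonempty, and let $V$ be the $F$-vector space with basis $(C_w)_{w\in K}$. Put $C_w=0$ for $w\notin K$. We write actions on the right. This changes nothing, since the Coxeter relations are invariant under reversal.

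A representation of $W$ on $V$ is *abstract Young* (AY) if
$$C_w\,s=a_s(w)\,C_w+b_s(w)\,C_{ws}\qquad(w\in K,\ s\in S),\tag{A}$$
with $b_s(w)=0$ when $ws\notin K$. It is *minimal* if no nonempty proper subset of the basis spans a subrepresentation. In that case $K$ is a *minimal AY cell*. The *boundary values* are the scalars $a_s(w)$ with $ws\notin K$.

The main theorem of [2] is the following classification. Parts (i) and (ii) are Theorems 1.2 and 1.3 there, and (iii) is Theorem 1.1 for $S_n$.

**Theorem A.**

(i) *Let $\sigma\in K\subseteq S_n$. Then $K$ is a minimal AY cell if and only if there is a standard skew tableau $Q$ of size $n$ such that*
$$\sigma^{-1}K=\{\pi\in S_n: Q^{\pi^{-1}}\text{ is standard}\}.$$
*Here $Q^{\pi^{-1}}$ is obtained from $Q$ by replacing each entry $i$ by $\pi^{-1}(i)$.*

(ii) *Up to isomorphism, the minimal AY representations of $S_n$ are exactly the skew Specht modules $S^{\lambda/\mu}$ with $|\lambda/\mu|=n$. In particular, they include all the irreducible representations.*

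(iii) *A minimal AY representation of $S_n$ is determined up to isomorphism by its cell and its boundary values.*

### Previous proofs

The proof in [2] starts from the structure theory of [1], which describes the coefficients by a generic linear functional. It uses a continuity argument on affine flats to pass to an integral functional. Two inductions then identify the integral generic functionals with content vectors of tableaux. Finally it matches the cell with the standard tableaux and invokes Young's orthogonal form. The first step assumes that the $a_s(w)$ are nonzero [2, Theorem 2.7]. Axiom (A) does not imply this, as the regular representation shows.

The other known route classifies the calibrated modules of affine or graded Hecke algebras. It is due to Cherednik [3], Ram [12] and Kriloff–Ram [7]; compare Okounkov–Vershik [11]. There the contents are present from the start, as eigenvalues of a commutative subalgebra. To deduce Theorem A one must still produce them from (A).

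### What is new

The contribution is a shorter, self-contained proof of Theorem A. It has three simplifications.

1. One comparison of coefficients shows that $a_s(w)$ depends only on a root. One factored identity then gives both the necessity and the sufficiency of the local relations (§2).
2. The cell is the set of linear extensions of a poset. An extremal argument shows that on each connected component the coefficients are *automatically* nonzero and come from *integer* contents (Lemma 2). So nothing has to be deformed, and the shape can be read off from its diagonals.
3. The module is identified by counting vectors fixed by Young subgroups (§3.5). This count sees only the boundary values, so the coefficients linking different components never have to be determined.

Several ingredients are known, and we prove them again. Step 1 of §2 is the convexity argument of [1, §4], and Proposition 1 is a compact form of the local theory of [1]. The alternation in Lemma 3 is the familiar property of content vectors [2, 11, 12]. That lemma is related to Malvenuto's local characterization of skew shapes [9]; see also [10]. Fixed vectors in the seminormal basis were used by Crampé and Poulain d'Andecy [4] to recover Pieri's rule.

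Besides elementary facts on roots and reduced words [5, Chapter 5], we use only the following standard facts [8, I.5 and I.7], [6]. The Frobenius characteristic of a representation $V$ of $S_n$ is $\sum_\nu(\dim V^{S_\nu})\,m_\nu$, where $S_\nu$ is the Young subgroup. It determines $V$, and for $S^{\lambda/\mu}$ it is the skew Schur function. In other words:

> **(S)** $V\cong S^{\lambda/\mu}$ if and only if, for each partition $\nu$ of $n$, $\dim V^{S_\nu}$ is the number of semistandard tableaux of shape $\lambda/\mu$ and weight $\nu$.

Sections 2 and 3 contain the whole proof of Theorem A. Section 4 is a supplement on the analogue of (iii) for other simply laced groups. We do not treat the applications in [2] to type $B$ and to top elements.

## 2. A normal form

Let $\Phi=\Phi^+\sqcup\Phi^-$ be the root system, with simple roots $\alpha_s$, and put
$$\Phi_K=\{w\alpha_s:w\in K,\ s\in S\}.$$
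Call $K$ *convex* if it contains every geodesic of the right Cayley graph between two of its elements. Call a function $a:\Phi_K\to F$ *admissible* if the following hold for all $w\in K$.

**(R1)** If $ws\notin K$, then $a(w\alpha_s)=\pm1$. If $ws\in K$, then $a(-w\alpha_s)=-a(w\alpha_s)\neq\pm1$.

**(R2)** Let $m(s,t)=3$, $p=a(w\alpha_s)$ and $q=a(w\alpha_t)$. If $ws$ or $wt$ lies in $K$, then $pq=r(p+q)$, where $r=a(w\alpha_s+w\alpha_t)$. Otherwise $p=q$.

The number $r$ is defined because $w\alpha_s+w\alpha_t=ws\alpha_t=wt\alpha_s$.

**Proposition 1.** *Up to rescaling the basis vectors, the minimal AY representations are exactly those given by a convex set $K$, an admissible function $a$, and the formula*
$$C_w\,s=a(w\alpha_s)\,C_w+\bigl(1+a(w\alpha_s)\bigr)\,C_{ws}.\tag{N}$$

*Proof.* Take a minimal AY representation. The *weight* of a path starting in $K$ is the product of the $b$'s along it, and is zero if the path leaves $K$. When we apply a word to $C_w$ and expand by (A), each letter either moves the index or leaves it fixed. To reach $C_{wu}$ by a reduced word for $u$, every letter must move. Hence, for $w,v\in K$, all geodesics from $w$ to $v$ have the same weight $\omega(w,v)$, namely the coefficient of $C_v$ in $C_w\,(w^{-1}v)$.

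*Step 1: $\omega(w,v)\neq0$.* By minimality there is a path of nonzero weight from $w$ to $v$. Take a shortest one. If it is not a geodesic, let $x\to xs$ be its first step that moves closer to $w$. Replace the part before $x$ by a geodesic through $xs$, which has the same weight. Cancelling the detour $xs\to x\to xs$ now gives a shorter path of nonzero weight, a contradiction.

Thus $K$ is convex, and $b_s(w)\ne0$ whenever $w,ws\in K$. The relation $s^2=1$ gives $a_s(w)=\pm1$ if $ws\notin K$, and otherwise gives
$$a_s(ws)=-a_s(w),\qquad b_s(w)\,b_s(ws)=1-a_s(w)^2\neq0.\tag{1}$$

*Step 2: $a_s(w)$ depends only on $w\alpha_s$.* Suppose $w\alpha_s=v\alpha_t$ with $w,v\in K$, and put $u=w^{-1}v$. Then $u\alpha_t=\alpha_s$, so $su=ut$ and this element has length $\ell(u)+1$. Compare the coefficients of $C_v$ in $C_w\,su=C_w\,ut$. On each side exactly one letter must leave the index fixed. Deleting different letters from a reduced word gives different elements, so that letter is the initial $s$ on the left and the final $t$ on the right. Therefore
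$$a_s(w)\,\omega(w,v)=\omega(w,v)\,a_t(v).$$
So we may write $a_s(w)=a(w\alpha_s)$, and (R1) holds.

*Step 3: rescaling.* Fix $o\in K$, and label each step $x\to xs$ by the root $x\alpha_s$. Every geodesic from $o$ to $w$ carries the labels $o\Phi^+\cap w\Phi^-$, each once. Let $\kappa(w)\neq0$ be the product of $1+a(\alpha)$ over these labels, and replace $C_w$ by $\omega(o,w)\kappa(w)^{-1}C_w$. Then $b=1+a$ on the steps in $K$ that move away from $o$. By (1), the same holds on the reverse steps. This is (N).

*Step 4: the relations.* Now let $K$ be any finite nonempty convex set, let $a$ satisfy (R1), and define operators by (N). It remains to show that they give a minimal representation exactly when (R2) holds.

The relations $s^2=1$ follow from (R1). So does minimality, since $K$ is connected and $1+a\neq0$ on its edges. Put $p=a(w\alpha_s)$ and $q=a(w\alpha_t)$. If $m(s,t)=2$, then
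$$C_w\,st=pq\,C_w+(1+p)q\,C_{ws}+p(1+q)\,C_{wt}+(1+p)(1+q)\,C_{wst}=C_w\,ts.$$
If $m(s,t)=3$, take $r$ as in (R2), or $r=0$ if $ws,wt\notin K$. Then
$$\begin{aligned}
C_w\,sts={}&\bigl(p^2q+(1-p^2)r\bigr)C_w+(1+p)p(q-r)\,C_{ws}+(1+q)pr\,C_{wt}\\
&+(1+r)\bigl[(1+p)q\,C_{wst}+(1+q)p\,C_{wts}+(1+p)(1+q)\,C_{wsts}\bigr].
\end{aligned}$$
Both expansions remain valid at the boundary, because a geodesic that leaves $K$ never returns, and $1-p^2=0$ if $ws\notin K$. Exchanging $(s,p)$ with $(t,q)$ and subtracting gives
$$C_w\,(sts-tst)=\bigl(pq-r(p+q)\bigr)\bigl[(p-q)\,C_w+(1+p)\,C_{ws}-(1+q)\,C_{wt}\bigr].$$
If $ws$ or $wt$ lies in $K$, the vector in square brackets is nonzero. Otherwise the right side is $\pm(p-q)C_w$. In both cases its vanishing is (R2). ∎

## 3. Proof of Theorem A

Write $w\in S_n$ as the word $w(1)\cdots w(n)$. A *factor* is a string of consecutive letters. If $xy$ is the factor in positions $i,i+1$, then right multiplication by $s_i$ swaps $x$ and $y$, and $w\alpha_{s_i}=e_x-e_y$. We write $a(x,y)$ for $a(e_x-e_y)$.

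Let $L(P)$ be the set of linear extensions of a finite poset $P$, written as words. A subset $X\subseteq P$ is *order-convex* if $x<y<z$ with $x,z\in X$ implies $y\in X$. We need two elementary facts.

**(L1)** $L(P)$ is convex, and hence connected under adjacent swaps. Indeed, a geodesic reverses only the pairs of letters on which its endpoints disagree.

**(L2)** Every linear extension of an order-convex subset $X$ is a factor of a word in $L(P)$. To see this, list first the elements outside $X$ that lie below an element of $X$, then $X$, then the rest. In particular, covering pairs and incomparable pairs occur as factors.

A *skew diagram* is a finite order-convex subset $D$ of $\mathbb Z^2$ with the componentwise order. These are the translates of the shapes $\lambda/\mu$. The box $(i,j)$ lies in row $i$ and column $j$, and has *content* $j-i$.

A standard tableau $Q$ of shape $D$ names the boxes $1,\dots,n$, and $Q^{\pi^{-1}}$ is standard exactly when $\pi\in L(D)$. Left multiplication just renames the letters. So part (i) says that *the minimal AY cells are the sets $L(D)$*, with the boxes named $1,\dots,n$ in any order.

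### 3.1. Every skew diagram occurs

Let $K=L(D)$ and put $a(x,y)=1/(c(y)-c(x))$, where $c$ is the content. If $xy$ is a factor, then either $y$ covers $x$ and their contents differ by $1$, or they are incomparable and their contents differ by at least $2$. This gives (R1).

The equation $pq=r(p+q)$ says that content differences add. If $xyz$ is a factor with $x<y<z$, then the three boxes lie in a line, since otherwise the fourth box of their $2\times2$ square would also come between $x$ and $z$. So $p=q$ in this case, and (R2) holds. By (L1) and Proposition 1, $L(D)$ is a minimal AY cell.

### 3.2. From a cell to a poset

Conversely, take any minimal AY representation of $S_n$, in the form (N). If $a(x,y)=\pm1$, then by (R1) no edge of $K$ swaps $x$ and $y$. As $K$ is connected, $x$ precedes $y$ in every word of $K$. These relations $x<y$ therefore generate a partial order $P$ with $K\subseteq L(P)$. By (R1), swapping adjacent incomparable letters never leaves $K$. Hence $K=L(P)$ by (L1).

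Thus $a(x,y)=\pm1$ when $y$ covers $x$, and $a(x,y)\neq\pm1$ when $x$ and $y$ are incomparable. For a factor $xyz$, (R2) gives three rules.

* **Chain rule.** If $x<y<z$, then $a(x,y)=a(y,z)$.
* **Zero rule.** If exactly one of $a(x,y)$, $a(y,z)$ is zero, then $a(x,z)=0$.
* **Sum rule.** If neither is zero and we do not have $x<y<z$, then $a(x,z)\ne0$ and
$$\frac1{a(x,z)}=\frac1{a(x,y)}+\frac1{a(y,z)}.$$

Let $E$ be a connected component of $P$. By (L2), these rules apply to the words in $L(E)$.

### 3.3. Contents

**Lemma 2.** *There is a function $c:E\to\mathbb Z$ such that $a(x,y)=1/(c(y)-c(x))$ for every factor $xy$ of every word in $L(E)$.*

*Proof.* Among all factors of all words in $L(E)$, choose a longest one $R=x_1\cdots x_m$ such that all $a(x_i,x_{i+1})$ are nonzero.

Suppose a letter $y$ immediately follows $R$ in some word. By maximality $a(x_m,y)=0$, so $y$ can be swapped with $x_m$. By the zero rule $a(x_{m-1},y)=0$, so $y$ can then be swapped with $x_{m-1}$, and so on. Thus $y$ passes through all of $R$, leaving $R$ as a factor. Repeating this, every letter to the right of $R$ passes through $R$. By symmetry, so does every letter to its left. Hence the letters outside $R$ are incomparable with those in $R$. Since $E$ is connected, $R$ is a whole word.

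Define $c:E\to F$ by $c(x_1)=0$ and $c(x_{i+1})-c(x_i)=1/a(x_i,x_{i+1})$. The required formula holds in the word $R$. It survives each swap
$$\cdots x\,yz\,u\cdots\ \longrightarrow\ \cdots x\,zy\,u\cdots$$
in $L(E)$, by (R1) for $zy$ and by the sum rule for $xz$ and $yu$. So it holds throughout $L(E)$. Finally, $c$ changes by $\pm1$ along covers and $E$ is connected, so $c$ is integer-valued. ∎

### 3.4. The shape

**Lemma 3.** *The poset $E$ is isomorphic to a skew diagram, by an isomorphism under which $c$ becomes the content.*

*Proof.* By Lemma 2, (L2) and the chain rule:

(a) $c$ changes by $\pm1$ along each cover;

(b) $x$ and $y$ are comparable whenever $|c(x)-c(y)|\le1$;

(c) $c(x)\neq c(z)$ whenever the interval $[x,z]$ has exactly three elements.

Put $E_k=c^{-1}(k)$. By (b), each $E_k\cup E_{k+1}$ is a chain. We claim that *if $x<z$ are consecutive in $E_k$, then $[x,z]$ meets both $E_{k-1}$ and $E_{k+1}$.*

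Take a counterexample with $[x,z]$ as small as possible, and say that it misses $E_{k+\varepsilon}$, where $\varepsilon=\pm1$. By (a), $z$ does not cover $x$, and all atoms and coatoms of $[x,z]$ lie in $E_{k-\varepsilon}$. But $[x,z]$ contains only one element $y$ of $E_{k-\varepsilon}$, since by minimality two consecutive ones would have an element of $E_k$ between them. So $y$ is the only atom and the only coatom. Hence $[x,z]=\{x,y,z\}$, contradicting (c).

Thus each chain $E_k\cup E_{k+1}$ alternates between its two parts. By (a) and connectedness, the $k$ with $E_k\neq\emptyset$ form an interval $I$. By the claim, $E_k$ is a singleton at both ends of $I$. Working through $I$ in increasing order, we can therefore define $h:E\to\mathbb Z$ so that $h\equiv c\pmod 2$ and $h$ increases by exactly $1$ at each step of each chain $E_k\cup E_{k+1}$. Send $x$ to the box $(i,j)$ with
$$j-i=c(x),\qquad i+j=h(x).$$
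This map is injective.

The values of $h$ on $E_k$ form a progression $f(k),f(k)+2,\dots,g(k)$. By alternation, $f$ and $g$ change by $\pm1$ from one $k$ to the next. They agree at both ends of $I$. Extend them to $\mathbb Z$, letting $f$ rise by $1$ and $g$ fall by $1$ with each step away from $I$. The image of $E$ is then
$$\{(i,j):f(j-i)\le i+j\le g(j-i)\}.$$
Both $i+j-f(j-i)$ and $i+j-g(j-i)$ are weakly increasing in $i$ and in $j$. So the image is order-convex, that is, a skew diagram.

Its covers are the pairs of adjacent boxes, which correspond to the steps of the chains $E_k\cup E_{k+1}$. These steps are relations of $E$, and by (a) they include all covers of $E$. Hence the two orders agree. ∎

Now translate the diagrams of the components of $P$ so that each lies strictly north and east of the previous one. Their union is a skew diagram $D$ isomorphic to $P$. We have shown:

> **(∗)** $K=L(D)$, and the boundary value $a(x,y)$ is $+1$ for a horizontal cover and $-1$ for a vertical cover.

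Together with §3.1, this proves (i).

### 3.5. The module

Suppose that (N) and (∗) hold, with $D=\lambda/\mu$. Let $v=\sum_w\varphi(w)C_w$. The coefficient of $C_w$ in $vs-v$ is
$$\begin{cases}
\bigl(1-a(w\alpha_s)\bigr)\bigl(\varphi(ws)-\varphi(w)\bigr)&\text{if }ws\in K,\\[2pt]
\bigl(a(w\alpha_s)-1\bigr)\,\varphi(w)&\text{if }ws\notin K.
\end{cases}$$
Cut the positions $1,\dots,n$ into consecutive blocks of sizes $\nu_1,\nu_2,\dots$. The formula shows that $v$ is fixed by $S_\nu$ exactly when both of the following hold:

* $\varphi$ is unchanged by swaps of adjacent incomparable letters within a block;
* $\varphi(w)=0$ whenever a vertical cover occurs as a factor within a block of $w$.

For $w\in L(D)$, let $T_w$ be the filling of $D$ that puts $k$ in the boxes listed in block $k$ of $w$. The fillings obtained are exactly the weakly increasing fillings of weight $\nu$. The words with $T_w=T$ are the concatenations of linear extensions of $T^{-1}(1),T^{-1}(2),\dots$.

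By (L1), the first condition says that $\varphi(w)$ depends only on $T_w$. By (L2), the second then says that $\varphi$ vanishes on the fillings with two equal vertically adjacent entries. So $V^{S_\nu}$ has the basis
$$\sum_{w:\ T_w=T}C_w\qquad(T\text{ semistandard of shape }D\text{ and weight }\nu).$$
By (S), $V\cong S^{\lambda/\mu}$.

By §3.1, every $D$ occurs in (∗), so (ii) follows. Condition (∗) involves only the cell and the boundary values, so (iii) follows too. This completes the proof of Theorem A. ∎

## 4. Supplement: other simply laced groups

Theorem 1.1 of [2] asserts (iii) for every simply laced $W$. It is presented as a reformulation of [2, Theorem 3.4], which concerns representations whose diagonal coefficients are all nonzero. We prove it in that generality, and show that the hypothesis cannot simply be dropped.

**Theorem B.** *Let $W$ be simply laced. Two minimal AY representations on the same finite cell, with the same boundary values and with all $a_s(w)\neq0$, are isomorphic. Without the last hypothesis this is false for the affine group of type $\widetilde A_2$.*

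*Proof.* Let $a,a'$ be the two admissible functions, and put $\delta=1/a'-1/a$. In terms of $d=1/a$, the equalities in (R1) and (R2) either concern only boundary values or have the form
$$d(-\alpha)=-d(\alpha),\qquad d(\alpha+\beta)=d(\alpha)+d(\beta).\tag{2}$$
So $1/a_\tau=1/a+\tau\delta$ defines an admissible function for all $\tau\in F$ outside a finite set containing neither $0$ nor $1$. By (N) we obtain representations $\rho_\tau$ whose matrices are rational in $\tau$.

Write $W=W_1\times W_2$, where $W_1$ is finite and $W_2$ is the product of the infinite irreducible components. We show below that $\delta$ vanishes on the roots of $W_2$ in $\Phi_K$, so that $\rho_\tau|_{W_2}$ does not depend on $\tau$. The matrix
$$\sum_{u\in W_1}\rho_0(u)^{-1}\rho_\tau(u)$$
then intertwines $\rho_0$ and $\rho_\tau$. It is invertible at $\tau=0$, hence for all but finitely many $\tau$. The same argument applies with $1$ in place of $0$. Therefore $\rho_0\cong\rho_\tau\cong\rho_1$ for some $\tau$.

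The remaining assertion is a version of a standard argument about the Tits cone. For $w\in K$, the values of $\delta$ on the basis $\{w\alpha_s\}_{s\in S}$ define an additive map $\mathbb Z\Phi\to F$. By (2), adjacent elements of $K$ define the same map. So $\delta$ extends additively to $\mathbb Z\Phi$. Suppose $\delta(\alpha)\neq0$ for a root $\alpha$. After composing with a $\mathbb Q$-linear map $F\to\mathbb Q$ that does not kill $\delta(\alpha)$, we may assume that $\delta$ is rational-valued.

Choose $w\in K$ minimizing $\sum_{\beta\in\Phi^+\cap w\Phi^-}\delta(\beta)$. Passing from $w$ to $ws$ changes this sum by $\delta(w\alpha_s)$, which is zero if $ws\notin K$. Hence $\delta\ge0$ on $w\Phi^+$. A maximizer $w'$ similarly gives $\delta\le0$ on $w'\Phi^+$. Each of these two sets contains all but finitely many positive roots. So $\delta$ is nonzero on only finitely many roots.

If a root $\beta$ is not orthogonal to $\alpha$, then $\delta(\beta)\neq\delta(s_\alpha\beta)$, so one of these is nonzero. Thus only finitely many roots are non-orthogonal to $\alpha$. The same holds for each simple root in the irreducible component of $\alpha$, since all roots of that component are conjugate. No root of the component is orthogonal to all its simple roots. So the component is finite, as required.

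For the counterexample, let $S=\{s,t,u\}$ with $m(s,t)=m(t,u)=m(s,u)=3$, and let $K=\{1,s,t,u\}$. This set is convex. For distinct $x,y\in S$ put
$$a(\pm\alpha_x)=\pm\theta,\qquad a(\alpha_x+\alpha_y)=1.$$
All boundary values equal $1$, and (R1) holds for $\theta\neq\pm1$. At the identity, (R2) reads $\theta^2=2\theta$. At $x\in S$, it reads $-\theta=\theta(1-\theta)$ for a pair of generators containing $x$, and $1=1$ for the remaining pair. By Proposition 1, both $\theta=0$ and $\theta=2$ give minimal AY representations.

No nonempty subword of $stu$ equals the identity, so the trace of $stu$ is
$$\sum_{w\in K}a_s(w)\,a_t(w)\,a_u(w)=\theta^3-3\theta.$$
This is $0$ in the first representation and $2$ in the second, so they are not isomorphic. ∎

We do not decide whether the nonvanishing hypothesis can be removed in the finite types $D$ and $E$. The argument of [2] does not cover that case either.

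## References

1. R. M. Adin, F. Brenti and Y. Roichman, *A unified construction of Coxeter group representations*, Adv. Appl. Math. 37 (2006); arXiv:math/0309364.
2. R. M. Adin, F. Brenti and Y. Roichman, *A construction of Coxeter group representations (II)*, J. Algebra 306 (2006); arXiv:math/0412506.
3. I. Cherednik, *A new interpretation of Gelfand–Tzetlin bases*, Duke Math. J. 54 (1987).
4. N. Crampé and L. Poulain d'Andecy, *Fused braids and centralisers of tensor representations of $U_q(gl_N)$*, arXiv:2001.11372.
5. J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.
6. G. D. James and M. H. Peel, *Specht series for skew representations of symmetric groups*, J. Algebra 56 (1979).
7. C. Kriloff and A. Ram, *Representations of graded Hecke algebras*, Represent. Theory 6 (2002).
8. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
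9. C. Malvenuto, *P-partitions and the plactic congruence*, Graphs Combin. 9 (1993).
10. P. McNamara, *Cylindric skew Schur functions*, Adv. Math. 205 (2006); arXiv:math/0410301.
11. A. Okounkov and A. Vershik, *A new approach to representation theory of symmetric groups*, Selecta Math. 2 (1996).
12. A. Ram, *Skew shape representations are irreducible*, Contemp. Math. 325 (2003); arXiv:math/0401326.
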